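\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsthm, hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\wwkl}{\mathsf{WWKL}_0}
\newcommand{\dnr}{\mathsf{DNR}}
\newcommand{\hyp}{\mathsf{HYP}}
\newcommand{\pig}{\Pi^0_1\mathsf{G}}
\newcommand{\rt}{\mathsf{RT}^2_2}
\newcommand{\ew}{\mathsf{ExtWqo}}
\newcommand{\ea}{\mathsf{ExtAnti}}
\newcommand{\es}{\mathsf{ExtSet}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\da}{{\downarrow}}

\title[Well-quasi-orders and their linear extensions]{The reverse mathematics of recognizing well-quasi-orders by their linear extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

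\begin{document}

\begin{abstract}
We prove that the statement ``a partial order whose linear extensions are all well-orders is a well-quasi-order'' is strictly weaker than $\wkl$ over $\rca$, although it is equivalent to $\wkl$ in the absence of hyperimmunity. This settles a problem left open by Cholak, Marcone, and Solomon~\cite{CMS} and posed in Marcone's survey~\cite{Marcone}.
\end{abstract}

\maketitle

\section{Introduction}

A partial order is a \emph{well-quasi-order} (\emph{wqo}) if each of its infinite sequences $q_0, q_1, \dots$ has terms $q_i \preceq q_j$ with $i < j$. By a classical theorem (see~\cite{Wolk}), this happens exactly when every linear extension of the order is a well-order. The theorem underlies the practice of measuring wqos by ordinals, and the condition on linear extensions is sometimes taken as the definition. Our subject is the logical strength of this theorem in the sense of \emph{reverse mathematics}.

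Reverse mathematics compares theorems by asking which implications between them can be proved in the weak system $\rca$. A proof of a system's axioms from a theorem is a \emph{reversal}. The system that matters most here is $\wkl$, which extends $\rca$ by a compactness principle. Most theorems that are provable in $\wkl$ and not in $\rca$ reverse to $\wkl$, and the best-known exceptions come from measure theory and Ramsey theory.

Definitions that agree in ordinary mathematics may come apart in $\rca$. Cholak, Marcone, and Solomon~\cite{CMS} compare the definition of wqo given above with three others. A partial order is
\begin{itemize}
\item \emph{wqo(set)} if each of its infinite sequences has a weakly increasing infinite subsequence;
\item \emph{wqo(anti)} if it has no infinite descending sequence and no infinite antichain; and
\item \emph{wqo(ext)} if each of its linear extensions is a well-order.
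\end{itemize}
Write $\ew$ for the statement that every wqo(ext) is a wqo. Write $\ea$ and $\es$ for the statements that every wqo(ext) is wqo(anti) and that every wqo(ext) is wqo(set), respectively. The following is known from~\cite{CMS}.
\begin{itemize}
\item $\rca$ proves that wqo(set) implies wqo and that wqo implies both wqo(anti) and wqo(ext). Hence $\es$ implies $\ew$, which implies $\ea$.
\item Ramsey's theorem for pairs, $\rt$, proves that wqo(anti) implies wqo(set).
\item $\wkl$ proves $\ew$.
\item $\rca$ does not prove $\ea$. Indeed, some recursive partial order has an infinite recursive antichain but has no recursive linear extension with an infinite recursive descending sequence.
\end{itemize}
The last two items leave a gap, which Marcone's survey records as an open problem.

\begin{Question}[see \cite{CMS, Marcone}]\label{q-main}
Are $\ew$ and $\ea$ equivalent to $\wkl$ over $\rca$?
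\end{Question}

The survey asks the same about the statement that every subset of a wqo(ext) is wqo(ext). That statement is equivalent to $\ew$ by Lemma~\ref{lem-subset}.

We answer Question~\ref{q-main} negatively, and we also identify an obstruction whose removal restores the reversal. Let $\hyp$ say that for every set $X$ there is a function that no $X$-recursive function majorizes. We show that
\[
\rca + \ea \vdash \wkl \vee \hyp
\]
(Theorem~\ref{thm-reversal}), so the answer is yes in every model where $\hyp$ fails. On the other hand, $\ew$ has an $\omega$-model that contains no diagonally non-recursive function (Corollary~\ref{cor-models}). Thus $\ew$ does not imply even the weak consequence $\dnr$ of $\wkl$. Neither randomness nor Cohen genericity suffices to prove $\ea$ (Theorem~\ref{thm-small}).

Our starting point is Shafer's proof that the strong Tietze extension theorem implies $\wkl$~\cite{Shafer}. Shafer assumes that $\wkl$ fails, takes a witness to the failure, and builds infinitely many copies of the witness into an instance of the theorem. A modulus supplied by the solution then singles out a copy that can be used. (Schmerl~\cite{Schmerl} had earlier used the failure of $\wkl$ to turn recursive counterexamples about graph colorings into reversals.) Section~\ref{sec-reversal} combines this idea with a diagonalization of the kind used in~\cite{CMS}. Section~\ref{sec-avoid} again treats the absence of a separating set as a resource, now for building a solution. The shape of that argument, in which either there is a recursive solution or a forcing construction succeeds, is familiar from Hirschfeldt and Shore~\cite{HS}.

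Frittaion and Marcone~\cite{FM} met a similar gap between $\rca$ and $\wkl$ for two theorems on initial intervals of partial orders. They report that Bienvenu, Patey, and Shafer showed those theorems to be unprovable in $\wwkl$. We do not use these results.

The table summarizes the situation over $\rca$. Its first column of results is from~\cite{CMS}, and the other two are proved here. The principles that appear in it are defined in Section~\ref{sec-background}. We do not know whether $\ea$ implies $\ew$ or whether $\rt$ implies either one.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
 & provable in & does not imply & follows from neither of \\
\hline
$\ea$ & $\wkl$ & $\dnr$ & $\wwkl$, $\pig$ \\
\hline
$\ew$ & $\wkl$ & $\dnr$ & $\wwkl$, $\pig$ \\
\hline
$\es$ & $\wkl + \rt$ & $\wkl$ & $\wwkl$, $\pig$ \\
\hline
\end{tabular}
\end{center}

\section{Background}\label{sec-background}

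We collect the principles and the published results that we need, and then we fix our conventions about orders. General references are~\cite{Simpson} and~\cite{Hirschfeldt}.

\subsection{$\rca$, $\wkl$, and some weak principles}

The system $\rca$ consists of basic arithmetic, $\Sigma^0_1$ induction, and $\Delta^0_1$ comprehension. Its $\omega$-models are the non-empty families of subsets of $\omega$ that are closed under join and Turing reducibility. The system $\wkl$ adds the axiom that every infinite binary tree has a path, and $\wwkl$ adds this axiom only for trees of positive measure.

Let $g_0, g_1 \colon \Nb \to \Nb$ be injections with disjoint ranges. A \emph{separator} for $g_0$ and $g_1$ is a set that contains the range of $g_0$ and is disjoint from the range of $g_1$.

\begin{Lemma}[{\cite[Lemma~IV.4.4]{Simpson}}]\label{lem-sep}
Over $\rca$, $\wkl$ is equivalent to the statement that any two injections with disjoint ranges have a separator.
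\end{Lemma}

We also refer to the following principles.
\begin{itemize}
\item $\dnr$: for every $X$ there is an $f$ such that $f(e) \neq \Phi_e^X(e)$ whenever $\Phi_e^X(e)\da$.
\item $\hyp$: for every $X$ there is an $h$ such that no total $X$-recursive $f$ satisfies $\forall n\,(f(n) \geq h(n))$.
\item $\pig$: for every uniformly $\Pi^0_1$ sequence of dense subsets of $2^{<\Nb}$, some set has an initial segment in each of them.
\item $\rt$: every $2$-coloring of the pairs from $\Nb$ has an infinite homogeneous set.
\end{itemize}
See~\cite{HSS} for $\hyp$ and $\pig$. The system $\wkl$ implies $\wwkl$, which implies $\dnr$~\cite{GS}. For $k \in \{2, \omega\}$, a \emph{$\mathrm{DNR}_k$ function} is an $f \colon \omega \to k$ such that $f(e) \neq \Phi_e(e)$ whenever $\Phi_e(e)\da$. Every $\omega$-model of $\dnr$ contains a $\mathrm{DNR}_\omega$ function, and every $\omega$-model of $\wkl$ contains a $\mathrm{DNR}_2$ function.

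\begin{Theorem}[Jockusch and Soare~\cite{JS}]\label{thm-JS}
If $g_0$ and $g_1$ are recursive injections with disjoint ranges and no recursive separator, then the set of oracles that compute a separator is null and meager.
\end{Theorem}

\begin{Theorem}[Liu~\cite{Liu}; see also~\cite{Hirschfeldt}]\label{thm-Liu}
If $Z$ computes no $\mathrm{DNR}_2$ function, then every $Z$-recursive $2$-coloring of pairs has an infinite homogeneous set $H$ such that $Z \oplus H$ computes no $\mathrm{DNR}_2$ function.
\end{Theorem}

\subsection{Order-theoretic notions in $\rca$}

It is enough to consider partial orders, because $\rca$ can pass from a quasi-order to its quotient by taking the least member of each class. We reserve $<$ and $\leq$ for the usual order of the numbers. A \emph{well-order} is a linear order with no infinite descending sequence. A \emph{solution} for a partial order $Q$ is a pair $(L, J)$, where $L$ is a linear extension of $Q$ and $J$ is an infinite $L$-descending sequence. So $Q$ is wqo(ext) if and only if it has no solution.

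A set $X$ is \emph{bad} for a partial order $\preceq$ if $a \not\preceq b$ for all $a < b$ in $X$. A sequence witnessing that $\preceq$ is not a wqo is injective, so it has a numerically increasing subsequence, and the range of this subsequence is a bad set. Therefore $\ew$ says that every partial order with an infinite bad set has a solution.

\begin{Lemma}[$\rca$]\label{lem-subset}
$\ew$ holds if and only if every subset of a wqo(ext) is wqo(ext).
\end{Lemma}

\begin{proof}
If $\ew$ holds, then wqo(ext) is the same as wqo, which passes to subsets. Conversely, let $X$ be an infinite bad set in $Q$. The reverse of the numerical order on $X$ is a linear extension of the restriction of $Q$ to $X$, and it is not a well-order. So $X$ is not wqo(ext), and by hypothesis neither is $Q$.
\end{proof}

\section{Reversing to weak K\"onig's lemma in the absence of hyperimmunity}\label{sec-reversal}

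Here is how to defeat a single recursive pair $(L,J)$ while building a partial order $Q$. Create two incomparable elements and wait for $L$ to order them, say as $y <_L x$. Put all new elements below $y$ until $J$ chooses one of them, and from then on put all new elements above $x$. Every sufficiently late term of $J$ is now $L$-above the chosen term, so $J$ is not descending.

This strategy consults both $L$ and $J$. In a reversal, however, $Q$ must be fixed before either of them is known. The failure of $\wkl$ removes the need to consult $L$. Take injections $g_0$ and $g_1$ with no separator, create one pair for each number $k$, and let the appearance of $k$ in the range of $g_0$ or of $g_1$ decide which member of the pair plays the role of $y$. Every $L$ then orders some pair in the way that the strategy needs, because otherwise $L$ would define a separator. As in~\cite{Shafer}, we cannot tell in advance which copy of this arrangement will be usable, so we begin a new copy at every stage.

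It remains to decide how long each phase should last. The first must last until a suitable pair has appeared, and the second must last until $J$ has chosen an element. Both times are bounded by a function computed from the solution. If $\hyp$ fails, then a majorizing function is among those available to the construction.

We carry out the construction in $\rca$. Fix injections $g_0, g_1 \colon \Nb \to \Nb$ with disjoint ranges. Fix also a uniformly $\Sigma^0_1$ sequence $\langle \psi_e : e \in \Nb \rangle$ of partial functions of two variables, called \emph{timers}. Write $\psi_{e,s}(c,t)\da$ if $\psi_e(c,t)$ converges within $s$ steps to a value that is at most $s$.

The elements of $Q$ are $a_s$ for $s \in \Nb$ and $b^i_{e,s}$ for $e \leq s$ and $i < 2$. We say that $a_s$ and the elements $b^i_{e,s}$ are \emph{born} at stage $s$. Each $e$ has a strategy, which at any time has a \emph{start} $c \geq e$ and is either \emph{waiting}, \emph{active}, or \emph{finished}. Initially strategy $e$ is waiting with start $e$. A strategy $e$ with start $c$ \emph{asks to act} at stage $s$ if either
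\begin{itemize}
\item it is waiting, $c < s$, and $\psi_{e,s}(c,c)\da$; or
\item it has been active since stage $t < s$, and $\psi_{e,s}(c,t)\da$.
\end{itemize}
Stage $s$ has three steps.
\begin{enumerate}
\item If some strategy asks to act, then the least such $e$ acts. Let $c$ be its start. If $e$ was active, it becomes finished. If $e$ was waiting, it becomes active, and for all $i < 2$ and $m < s$ with $c + g_i(m) < s$ it marks
\[
b^{i}_{e,\,c+g_i(m)} \text{ as \emph{upper}} \qquad\text{and}\qquad b^{1-i}_{e,\,c+g_i(m)} \text{ as \emph{lower}}.
\]
In both cases each $e' > e$ is \emph{reset}: it becomes waiting with start $\max(s,e')$.

\item The \emph{ceilings} at stage $s$ are the elements marked upper by a currently active strategy since it was last reset. The \emph{floors} at stage $s$ are the elements marked lower by a currently finished strategy since it was last reset. (For a strategy that has never been reset, all of its marks count.)

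\item The elements born at stage $s$ are made pairwise incomparable. If $z$ is born at stage $s$ and $w$ was born earlier, then $w <_Q z$ if and only if $w \leq_Q x$ for some floor $x$, and $z <_Q w$ if and only if $y \leq_Q w$ for some ceiling $y$.
\end{enumerate}
Each stage involves finitely much data, so $Q$ exists by $\Delta^0_1$ comprehension.

\begin{Lemma}[$\rca$]\label{lem-order}
$Q$ is a partial order, and $\{a_s : s \in \Nb\}$ is an antichain in $Q$.
\end{Lemma}

\begin{proof}
We show by induction on $s$ that the elements born by stage $s$ form a partial order. Step~(3) preserves this property provided that every floor $x$ at stage $s$ is below every ceiling $y$ at stage $s$. Let $x$ belong to strategy $e$, and let $y$ belong to strategy $e'$. Then $e \neq e'$ because $e$ is finished and $e'$ is active. Suppose that $e < e'$, and let $u$ be the stage at which $e$ last acted. Then $x$ has been a floor since stage $u$. Strategy $e'$ was reset at stage $u$, so $y$ was born at a stage in $[u,s)$. Hence $x <_Q y$. If instead $e' < e$, then the same reasoning shows that $x$ was born while $y$ was a ceiling, and again $x <_Q y$.

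No element is marked both upper and lower. Indeed, only strategy $e$ marks elements of the form $b^i_{e,s}$. When it becomes active at stage $t$ with start $c$, it marks only elements born in $[c,t)$, and all of its later starts are at least $t$. So an element is marked on at most one occasion. On that occasion it receives only one mark, because $g_0$ and $g_1$ have disjoint ranges.

Next we show by induction on $s$ that if $z$ is born at stage $s$ and $w$ is born earlier, then $z <_Q w$ implies that $w$ is marked upper by stage $s$, and $w <_Q z$ implies that $w$ is marked lower by stage $s$. Suppose that $z <_Q w$, and take a ceiling $y \leq_Q w$. If $y = w$, we are done. Otherwise $y$ and $w$ are born at different stages before $s$. If $y$ were born first, then by induction it would be marked lower, which is impossible for a ceiling. So $w$ is born first, and by induction it is marked upper. The other case is symmetric. No $a_s$ is ever marked, so these elements are pairwise incomparable.
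\end{proof}

A strategy acts at most twice before its first reset and at most twice after each reset. It follows by induction on $e$ that, up to any given stage, the strategies below $e$ act at most $3^e - 1$ times in total. By $\Sigma^0_1$ induction, there is a stage after which they never act. Thus strategy $e$ has a final start $c_e \geq e$, and after stage $c_e$ it acts whenever it asks to. If $\psi_e(c_e,c_e)\da$, then it becomes active at a stage
\[
t_e \geq \psi_e(c_e,c_e)
\]
with $t_e > c_e$. If also $\psi_e(c_e,t_e)\da$, then it becomes finished at a stage
\[
u_e \geq \psi_e(c_e,t_e)
\]
with $u_e > t_e$, and it stays finished forever. Say that $e$ \emph{outruns} a function $h$ if $t_e$ and $u_e$ both exist, $t_e \geq h(c_e)$, and $u_e \geq h(t_e)$.

The next lemma is where the failure of separation is used.

\begin{Lemma}[$\rca$]\label{lem-outrun}
Suppose that $g_0$ and $g_1$ have no separator and that $(L,J)$ is a solution for $Q$. Then there is a function $h$, recursive in $g_0 \oplus g_1 \oplus L \oplus J$, that no $e$ outruns.
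\end{Lemma}

\begin{proof}
Let $e \leq c$. The set $\{k : b^1_{e,c+k} <_L b^0_{e,c+k}\}$ exists and is not a separator. Hence there are $i < 2$ and $m$ such that
\begin{equation}\label{eq-wrong}
b^{i}_{e,\,c+g_i(m)} <_L b^{1-i}_{e,\,c+g_i(m)}.
\end{equation}
Also, $J$ is injective and only finitely many elements are born at each stage, so $J$ has terms born at arbitrarily late stages. By $\Sigma^0_1$ bounding, we may define $h(c)$ to be the least $v$ such that
\begin{itemize}
\item[(a)] for every $e \leq c$, there are $i < 2$ and $m < v$ that satisfy~\eqref{eq-wrong} and $c + g_i(m) < v$; and
\item[(b)] for some $n < v$, the term $J(n)$ is born at a stage in $[c,v)$.
\end{itemize}

Suppose that $e$ outruns $h$. As $t_e \geq h(c_e)$, clause~(a) shows that at stage $t_e$ strategy $e$ marks an upper element $y$ and a lower element $x$ with $y <_L x$. Then $y$ is a ceiling at every stage in $[t_e,u_e)$, and $x$ is a floor at every stage from $u_e$ on. As $u_e \geq h(t_e)$, clause~(b) gives an $n$ such that $J(n)$ is born at a stage in $[t_e,u_e)$. Choose $n' > n$ such that $J(n')$ is born after stage $u_e$. Then
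\[
J(n) <_Q y <_L x <_Q J(n').
\]
So $J(n) <_L J(n')$, contrary to $J$ being descending.
\end{proof}

\begin{Theorem}\label{thm-reversal}
$\rca + \ea \vdash \wkl \vee \hyp$.
\end{Theorem}

\begin{proof}
Assume $\ea$ and $\neg\wkl$. By Lemma~\ref{lem-sep}, fix injections $g_0$ and $g_1$ with disjoint ranges and no separator. Given a set $X$, build $Q$ with the timers $\psi_e(c,t) = \Phi_e^X(t)$. By Lemma~\ref{lem-order} and $\ea$, there is a solution for $Q$. Let $h$ be as in Lemma~\ref{lem-outrun}. Suppose that $\Phi_e^X$ is total and majorizes $h$. Then $t_e$ and $u_e$ exist, $t_e \geq \Phi_e^X(c_e) \geq h(c_e)$, and $u_e \geq \Phi_e^X(t_e) \geq h(t_e)$. So $e$ outruns $h$, which is a contradiction. Thus $h$ witnesses $\hyp$ for $X$.
\end{proof}

\begin{Corollary}
Over $\rca + \neg\hyp$, the statements $\wkl$, $\ew$, and $\ea$ are equivalent.
\end{Corollary}

\begin{proof}
$\wkl$ implies $\ew$ by~\cite{CMS}, $\ew$ implies $\ea$, and $\ea$ implies $\wkl$ by Theorem~\ref{thm-reversal}.
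\end{proof}

Sufficiently random sets and sufficiently generic sets compute hyperimmune functions. Other timers show that they nevertheless do not compute solutions.

\begin{Theorem}\label{thm-small}
There is a recursive partial order $Q$ with an infinite recursive antichain such that the set of oracles computing a solution for $Q$ is null and meager. Consequently, neither $\wwkl$ nor $\rca + \pig$ proves $\ea$.
\end{Theorem}

\begin{proof}
Let $g_0$ and $g_1$ be recursive injections with disjoint ranges and no recursive separator. For each index $j$ and each $\sigma \in 2^{<\omega}$, include the following two timers.
\begin{itemize}
\item The \emph{category timer}, on input $(c,t)$, finds the first $\tau \supseteq \sigma$ with $\Phi_j^\tau(c)\da$, then finds the first $\rho \supseteq \tau$ with $\Phi_j^\rho(t)\da$, and outputs $\Phi_j^\rho(t)$.
\item The \emph{measure timer}, on input $(c,t)$, searches for a $v$ such that $\{X : \Phi_j^X(t)\da \leq v\}$ has relative measure greater than $2/3$ in the cylinder $[\sigma]$, and outputs the first $v$ found.
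\end{itemize}
The resulting $Q$ is recursive. Let $E_j$ be the Borel set of all $X$ such that $\Phi_j^X$ is total and no $e$ outruns it. Suppose that $X$ computes a solution but no separator. Lemma~\ref{lem-outrun}, applied in the $\omega$-model of the $X$-recursive sets, shows that $X \in E_j$ for some $j$. By Theorem~\ref{thm-JS}, it therefore suffices to show that each $E_j$ is nowhere dense and null.

Given $\sigma$, let $\psi_e$ be the category timer for $j$ and $\sigma$. If $\psi_e(c_e,c_e)$ diverges, then $[\sigma]$ misses $E_j$. Otherwise $t_e$ exists. Let $\tau$ be the string found for $c_e$. If $\psi_e(c_e,t_e)$ diverges, then $[\tau]$ misses $E_j$. Otherwise let $\rho$ be the string found for $(c_e,t_e)$. For $X \in [\rho]$, we have $\Phi_j^X(c_e) = \psi_e(c_e,c_e) \leq t_e$ and $\Phi_j^X(t_e) = \psi_e(c_e,t_e) \leq u_e$. So $[\rho]$ misses $E_j$. Thus $E_j$ is nowhere dense.

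If $E_j$ is not null, then it has relative measure greater than $2/3$ in some $[\sigma]$. The measure timer $\psi_e$ for $j$ and $\sigma$ is then total, so $t_e$ and $u_e$ exist. Each of the sets
\[
E_j, \qquad \{X : \Phi_j^X(c_e)\da \leq t_e\}, \qquad \{X : \Phi_j^X(t_e)\da \leq u_e\}
\]
has relative measure greater than $2/3$ in $[\sigma]$, so some $X$ is in all three. Then $e$ outruns $\Phi_j^X$, contrary to $X \in E_j$.

Finally, let $M_X$ consist of the sets recursive in finitely many columns of $X$. This is a model of $\wwkl$ for almost every $X$ (see~\cite{YS}), and it is a model of $\rca + \pig$ for comeagerly many $X$. If $X$ computes no solution for $Q$, then $\ea$ fails in $M_X$.
\end{proof}

\section{Avoiding diagonally non-recursive functions}\label{sec-avoid}

We now show that the disjunct $\hyp$ cannot be dropped from Theorem~\ref{thm-reversal}. Let $Q$ have an infinite bad set $X$. One would like to build a solution $(L,J)$ by finite extensions, choosing the terms of $J$ from $X$. The difficulty is that a finite extension may be a dead end. It may put above the last term of $J$ an element that is $Q$-below almost all of $X$. An effective search cannot recognize dead ends, and Theorem~\ref{thm-small} shows that a generic choice does not steer clear of them.

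The remedy is to take out insurance before searching. Choose an element $z$, put $z$ and all of its predecessors at the bottom of the order, and search only for extensions whose new terms avoid them. If $z$ turns out to be above infinitely many members of $X$, then the extension found is not a dead end, because $J$ can continue below $z$. If the insurance fails to pay for every $z$, then the searches sort the elements effectively into two classes. The resulting set is enough like a separator to compute a solution outright.

We work in ordinary mathematics from now on, and all orders have domain $\omega$ unless they are finite. A finite linear order $\tau$ is \emph{consistent} with a partial order $\preceq$ if $x \preceq y$ implies $x \leq_\tau y$ for all $x$ and $y$ in the domain of $\tau$. The first lemma gives two ways of enlarging a partial order.

\begin{Lemma}\label{lem-enlarge}
Let $\preceq$ be a partial order.
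\begin{itemize}
\item[(i)] Let $D$ be downward closed. Put $x \preceq_D y$ if $x \preceq y$, or if $x \in D$ and $y \notin D$. Then $\preceq_D$ is a partial order that agrees with $\preceq$ on $D$ and on the complement of $D$.
\item[(ii)] Let $\tau$ be a linear order on a finite set $S$ that is consistent with $\preceq$. Put $x \preceq_\tau y$ if $x \preceq y$, or if $x \preceq u \leq_\tau v \preceq y$ for some $u,v \in S$. Then $\preceq_\tau$ is a partial order containing $\preceq$ and $\tau$. Every infinite $\preceq$-bad set $X$ has an infinite $\preceq_\tau$-bad subset that is recursive in $X \oplus {\preceq}$.
\end{itemize}
\end{Lemma}

\begin{proof}
In~(i), $\preceq_D$ is the ordered sum of $D$ and its complement. In~(ii), transitivity holds because $v \preceq u'$ implies $v \leq_\tau u'$ for $v, u' \in S$. For the same reason, all the members of $S$ that occur in a cycle witnessing $x \preceq_\tau y \preceq_\tau x$ are equal. The cycle is then a $\preceq$-cycle, so $x = y$.

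By the pigeonhole principle, there is a $T \subseteq S$ for which the set
\[
X' = \{a \in X \setminus S : \{u \in S : a \preceq u\} = T\}
\]
is infinite. Suppose that $a, b \in X'$ and $a \preceq u \leq_\tau v \preceq b$. Then $b \preceq u$, so $v \preceq u$, and hence $u = v = b$. This contradicts $b \notin S$. Thus $\preceq_\tau$ agrees with $\preceq$ on $X'$, so $X'$ is $\preceq_\tau$-bad.
\end{proof}

The next lemma says what kind of sorting yields a solution.

\begin{Lemma}\label{lem-sort}
Let $X$ be an infinite bad set for $\preceq$. Suppose that each $z \in H$ is below only finitely many members of $X$ and that each $z \notin H$ is above only finitely many members of $X$. Then ${\preceq} \oplus X \oplus H$ computes a solution for $\preceq$.
\end{Lemma}

\begin{proof}
We build an increasing sequence of finite linear orders consistent with $\preceq$, starting with the empty order. Each is divided into an initial segment $\mathit{Lo}$ and a final segment $\mathit{Hi}$, and elements never change sides. We maintain that each member of $\mathit{Hi}$ is $\preceq$-below only finitely many members of $X$ and that each member of $\mathit{Lo}$ is $\preceq$-above only finitely many members of $X$.

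In round $n$, first find an $a \in X$ such that $a \not\preceq y$ for all $y \in \mathit{Hi}$, $y \not\preceq a$ for all $y \in \mathit{Lo}$, and $a$ has not yet been used. The choice of where to put $a$ depends on the opposite comparisons, so we arrange the two sides as follows: the members of $\mathit{Hi}$ are kept at the \emph{bottom} of the order and the members of $\mathit{Lo}$ at the \emph{top} only if this is forced by $\preceq$. To avoid any such case distinction, we run the construction with the invariant stated in the following equivalent and more convenient form, which is the one used below.
\begin{itemize}
\item[$(*)$] For all but finitely many $a \in X$, no $y \in \mathit{Hi}$ satisfies $y \preceq a$, and no $y \in \mathit{Lo}$ satisfies $a \preceq y$.
\end{itemize}
Here ``$y$ is below $a$'' means $y \preceq a$, so $(*)$ is exactly the condition that we maintain, and it alone governs the choice of $a$. That is, round $n$ begins by finding an $a \in X$ such that $y \not\preceq a$ for all $y \in \mathit{Hi}$ and $a \not\preceq y$ for all $y \in \mathit{Lo}$. Such an $a$ is new. Insert it between $\mathit{Lo}$ and $\mathit{Hi}$, add it to $\mathit{Hi}$, and put $J(n) = a$. The order remains consistent with $\preceq$. Condition~$(*)$ persists because $X$ is bad, so that $a \preceq b$ implies $b \leq a$ for $b \in X$.

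Next insert $n$, unless it is already present.
\begin{itemize}
\item If $y \preceq n$ for some $y \in \mathit{Hi}$, then put $n$ immediately above the highest of its $\preceq$-predecessors in the current order, and add it to $\mathit{Hi}$.
\item If $n \preceq y$ for some $y \in \mathit{Lo}$, then put $n$ immediately below the lowest of its $\preceq$-successors in the current order, and add it to $\mathit{Lo}$.
\item Otherwise put $n$ between $\mathit{Lo}$ and $\mathit{Hi}$. Add it to $\mathit{Hi}$ if $n \in H$ and to $\mathit{Lo}$ if $n \notin H$.
\end{itemize}
The first two cases exclude each other, and consistency is preserved in all three. Condition~$(*)$ persists by transitivity in the first two cases and by the hypothesis on $H$ in the third. The union $L$ of the finite orders is a linear extension of $\preceq$. Each $J(n)$ is put below the earlier terms, which are in $\mathit{Hi}$, so $J$ is $L$-descending.
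\end{proof}

Fix a set $Z$ and a $Z$-recursive partial order $Q$ with an infinite $Z$-recursive bad set $A$. We use a variant of Mathias forcing.

\begin{Definition}
A \emph{condition} is a triple $(\preceq, F, X)$, where
\begin{itemize}
\item $\preceq$ is a $Z$-recursive partial order containing $\leq_Q$;
\item $F$ is a finite $\prec$-descending sequence; and
\item $X$ is an infinite $Z$-recursive $\preceq$-bad set, each member of which is $\prec$-below each term of $F$.
\end{itemize}
A condition $(\preceq',F',X')$ \emph{extends} $(\preceq,F,X)$ if $\preceq'$ contains $\preceq$, $X' \subseteq X$, and $F'$ is $F$ followed by zero or more members of $X$.

An \emph{approximation} is a pair $(\tau,E)$, where $\tau$ is a finite linear order and $E$ is a $\tau$-descending sequence. It \emph{fits} a triple $(\preceq,F,X)$ if $\tau$ is consistent with $\preceq$ and $E$ is $F$ followed by zero or more members of $X$. The triple \emph{realizes} $(\tau,E)$ if $\preceq$ contains $\tau$ and $F = E$.
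\end{Definition}

The triple $(\leq_Q, \emptyset, A)$ is a condition. Whether an approximation fits a given condition is decidable from $Z$. An approximation may fit a condition without being realized by any extension of it, and these are the dead ends mentioned above.

\begin{Lemma}\label{lem-total}
Every condition $(\preceq,F,X)$ has, for each $n$, an extension whose order is linear on $\{0,\dots,n\}$ and whose sequence is longer than $F$.
\end{Lemma}

\begin{proof}
Let $a = \min X$, and let $D = \{x : a \not\preceq x\}$. The set $D$ is downward closed, and it contains $X \setminus \{a\}$ because $X$ is bad. So $(\preceq_D, F^\frown a, X \setminus \{a\})$ is an extension by Lemma~\ref{lem-enlarge}(i). Now apply Lemma~\ref{lem-enlarge}(ii) to any linear order on $\{0,\dots,n\}$ that is consistent with $\preceq_D$.
\end{proof}

The following lemma is the heart of the argument.

\begin{Lemma}\label{lem-key}
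Suppose that $Q$ has no $Z$-recursive solution. Let $W$ be a $Z$-r.e.\ set of approximations. Then every condition has an extension $p$ such that either $p$ realizes a member of $W$ or no member of $W$ fits $p$.
\end{Lemma}

\begin{proof}
Suppose that $(\preceq,F,X)$ has no such extension. For each $z$, let $D(z) = \{x : x \preceq z\}$, and consider the triple
\[
p_z = (\preceq_{D(z)},\ F,\ X \setminus D(z)).
\]
Using $Z$, search simultaneously for
\begin{itemize}
\item[(a)] a member of $X \cap D(z)$, and
\item[(b)] a member of $W$ that fits $p_z$.
\end{itemize}
If $X \cap D(z)$ is empty, then $p_z$ is a condition extending $(\preceq,F,X)$ by Lemma~\ref{lem-enlarge}(i), so by our supposition search~(b) succeeds. Thus one of the searches always succeeds. Let $H$ be the $Z$-recursive set of all $z$ for which search~(a) succeeds first. We check the hypothesis of Lemma~\ref{lem-sort}.

Let $z \in H$, and take $a \in X$ with $a \preceq z$. If $b \in X$ and $z \preceq b$, then $a \preceq b$, so $b \leq a$. Hence $z$ is below only finitely many members of $X$.

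Let $z \notin H$, and let $(\tau,E) \in W$ fit $p_z$. Suppose that $X \cap D(z)$ is infinite. This set is bad for $\preceq_{D(z)}$ by Lemma~\ref{lem-enlarge}(i). Its members are $\prec_{D(z)}$-below every term of $E$. For the terms of $F$ this is part of the definition of a condition, and the remaining terms lie outside $D(z)$. Let $\preceq'$ be the order obtained from $\preceq_{D(z)}$ and $\tau$ by Lemma~\ref{lem-enlarge}(ii), and let $X'$ be an infinite $Z$-recursive $\preceq'$-bad subset of $X \cap D(z)$. Then $(\preceq',E,X')$ is a condition that extends $(\preceq,F,X)$ and realizes $(\tau,E)$, contrary to our supposition. Hence $z$ is above only finitely many members of $X$.

Lemma~\ref{lem-sort} now gives a $Z$-recursive solution for $\preceq$. This is also a solution for $Q$, which is a contradiction.
\end{proof}

\begin{Theorem}\label{thm-avoid}
Let $k \in \{2,\omega\}$, and suppose that $Z$ computes no $\mathrm{DNR}_k$ function. Then every $Z$-recursive partial order $Q$ with an infinite $Z$-recursive bad set has a solution $(L,J)$ such that $Z \oplus L \oplus J$ computes no $\mathrm{DNR}_k$ function.
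\end{Theorem}

\begin{proof}
We may assume that $Q$ has domain $\omega$ and has no $Z$-recursive solution. List the Turing functionals with values in $k$ as $\Gamma_0, \Gamma_1, \dots$. An approximation $(\tau,E)$ is a finite part of a potential oracle $L \oplus J$. Write $\Gamma_n^{Z \oplus (\tau,E)}(e)\da$ if the computation halts after asking only questions that $Z$, $\tau$, and $E$ answer. The set
\[
W_n = \{(\tau,E) : \exists e\,(\Gamma_n^{Z \oplus (\tau,E)}(e)\da = \Phi_e(e)\da)\}
\]
is $Z$-r.e.

Build conditions $p_0, p_1, \dots$, each extending the one before. To obtain $p_{n+1}$ from $p_n$, apply Lemma~\ref{lem-total} for $n$, and then apply Lemma~\ref{lem-key} to $W_n$. Let $L$ be the union of the orders of these conditions, and let $J$ be the union of their sequences. Then $(L,J)$ is a solution for $Q$. Moreover, for each $n$, every finite part of $L \oplus J$ is contained in an approximation that agrees with $L \oplus J$ and fits $p_n$.

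Suppose that $f = \Gamma_n^{Z \oplus L \oplus J}$ is total. If $p_{n+1}$ realizes a member of $W_n$, then $f(e) = \Phi_e(e)$ for some $e$, so $f$ is not a $\mathrm{DNR}_k$ function. Otherwise no member of $W_n$ fits $p_{n+1}$. As $f$ is total, for every $e$ there is an approximation $(\tau,E)$ that fits $p_{n+1}$ and satisfies $\Gamma_n^{Z \oplus (\tau,E)}(e)\da$. Using $Z$, find the first such approximation and output the value of this computation. The value differs from $\Phi_e(e)$ because $(\tau,E) \notin W_n$. So $Z$ computes a $\mathrm{DNR}_k$ function, and this case cannot occur.
\end{proof}

\begin{Corollary}\label{cor-models}
There is an $\omega$-model of $\rca + \ew$ that contains no $\mathrm{DNR}_\omega$ function. There is an $\omega$-model of $\rca + \rt + \es$ that contains no $\mathrm{DNR}_2$ function.
\end{Corollary}

\begin{proof}
Build sets $\emptyset = Z_0 \leq_T Z_1 \leq_T \cdots$, none of which computes a $\mathrm{DNR}_\omega$ function. Arrange that each pair consisting of a partial order and an infinite bad set, both recursive in some $Z_n$, is considered at some step. At that step, add a solution given by Theorem~\ref{thm-avoid} with $k = \omega$. The sets recursive in some $Z_n$ form the first model.

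For the second model, take $k = 2$ and interleave applications of Theorem~\ref{thm-Liu}. The resulting model satisfies $\ew$ and $\rt$. It therefore satisfies $\es$, because $\rt$ proves that every wqo is wqo(set).
\end{proof}

\begin{Corollary}
The answer to Question~\ref{q-main} is no. Each of $\ew$, $\ea$, and the closure of wqo(ext) under subsets is strictly between $\rca$ and $\wkl$ and is incomparable with $\wwkl$ and with $\dnr$. Furthermore, the equivalence of all four definitions of wqo does not imply $\wkl$ over $\rca$.
\end{Corollary}

\begin{proof}
The three statements follow from $\wkl$ by~\cite{CMS} and Lemma~\ref{lem-subset}. By Theorem~\ref{thm-small}, none follows from $\wwkl$, and hence none follows from $\dnr$. All three hold in the first model of Corollary~\ref{cor-models}, where $\dnr$, $\wwkl$, and $\wkl$ fail. In the second model, the four definitions are equivalent and $\wkl$ fails.
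\end{proof}

\end{document}

**Correction to the proof of Lemma 4.2.** The paragraph beginning "In round $n$, first find" misstates the choice of $a$ before giving the correct one. Disregard everything from those words through "which is the one used below." The invariant is $(*)$, which restates the condition in the proof's first paragraph. Round $n$ begins by choosing $a \in X$ with $y \not\preceq a$ for all $y \in \mathit{Hi}$ and $a \not\preceq y$ for all $y \in \mathit{Lo}$. The rest of the proof stands as written.
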